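\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[american]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the 1-2-3 Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keusch proved that the edges of any graph without isolated edges can be weighted with $1$, $2$, and $3$ so that adjacent vertices have different weighted degrees. We give a short, elementary, and self-contained proof. Graphs of odd order are weighted one distance layer at a time, and graphs of even order are reduced to this case by deleting a single vertex.
\end{abstract}

\section{Introduction}\label{section:introduction}

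All graphs in this paper are finite and simple. For a graph $G=(V,E)$ and a function $\omega$ on $E$, the \emph{weighted degree} $s_\omega(v)$ of a vertex $v$ is the sum of $\omega(e)$ over the edges $e$ at $v$. The weighting $\omega$ is \emph{vertex-coloring} if $s_\omega$ is a proper coloring of $G$. The endpoints of an isolated edge can never be told apart in this way. The 1-2-3 Conjecture, posed by Karo\'{n}ski, {\L}uczak, and Thomason in 2004 \cite{KLT}, asserts that in the absence of such edges the weights $1$, $2$, and $3$ suffice.

The number of weights was first bounded by $30$ \cite{ADMRT}, and then by $16$ \cite{ADR}, $13$ \cite{WangYu}, $5$ \cite{KKP}, and $4$ \cite{Keusch4}, before Keusch settled the conjecture \cite{Keusch3}. His proof uses a maximum cut, an auxiliary flow problem, and an independent set whose complement must have even size. Most of its length goes into this parity requirement, which leads to three basic constructions and a long case distinction.

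Two related problems have been solved since. Deng and Qiu \cite{DengQiu} proved the 1-2 Conjecture of Przyby{\l}o and Wo\'{z}niak \cite{PW}, in which both vertices and edges carry weights from $\{1,2\}$. Wu and Yang \cite{WuYang} proved a weighted form of Saxton's conjecture on permanents \cite{Saxton}, for which they also report an independent proof by Davis. Through the Combinatorial Nullstellensatz \cite{Alon}, their theorem implies the list version of the 1-2-3 Conjecture proposed in \cite{BGN}; see also Koutsoutis and Koutsoutis \cite{KK}. This second route to Keusch's theorem gives a stronger conclusion, but it rests on a non-vanishing theorem for permanents of general matrices.

Here we give a direct proof of the original statement. It needs no algebra, no maximum cut, and no repair of a weighting once it has been constructed.

\begin{theorem}[Keusch \cite{Keusch3}]\label{thm:main}
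Every graph $G=(V,E)$ with no component isomorphic to $K_2$ has a vertex-coloring edge-weighting $E\to\{1,2,3\}$.
\end{theorem}

Section~\ref{section:mainideas} explains the strategy and its sources, and shows how to weight a single layer. Section~\ref{section:main} deduces the theorem, and Section~\ref{section:remarks} contains some remarks.

\section{Main ideas and proof preparations}\label{section:mainideas}

For $W\subseteq V$, we write $G[W]$ for the subgraph induced by $W$ and $\deg_W(v)$ for the number of neighbors of $v$ in $W$. It is convenient to work with \emph{reduced weightings} $\omega:E\to\{0,1,2\}$ and to color each vertex $v$ with $h(v)+s_\omega(v)$, where $h:V\to\ZZ$ is a given offset. The choice $h=\deg$ corresponds to the edge weights $1+\omega$.

We divide a connected graph into layers according to the distance from a root, and let the parity of the colors alternate from layer to layer. Conflicts can then occur only inside a layer. We weight the layers from the outside in, so that each vertex still has an unweighted edge towards the root, which can add $0$, $1$, or $2$ to its color. The root has no such edge, but if the order of the graph is odd, the handshake lemma gives it the right parity. If the order is even, we first set aside one vertex and give it an extreme weighted degree, which none of its neighbors will reach.

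Several of these devices have been used before. An edge to a later vertex serves as an adjustable vertex weight in \cite{KKP}, and neighbors are separated by residues in \cite{KLT,Keusch4,Keusch3}. For bipartite graphs, both the parity argument for odd order and the use of a vertex of locally extreme degree are familiar; see \cite{CLWY,TWZ,MS}. The following lemma, which takes care of the edges inside a layer, makes them work for all graphs.

\begin{lemma}\label{lemma:layer}
Let $G=(V,E)$ be a graph, let $h:V\to\ZZ$, and let $p\in\ZZ$. Then there are a reduced weighting $\omega$ and a proper coloring $f:V\to\ZZ$ such that every $v\in V$ satisfies
\begin{enumerate}[(i)]
\item $f(v)\equiv p \pmod 2$,
\item $f(v)-h(v)-s_\omega(v)\in\{0,1,2\}$, and
\item $f(v)>h(v)$.
\end{enumerate}
\end{lemma}

Without (iii), the case $h\equiv p+\deg \pmod 2$ is contained in \cite{Keusch3}, and the case $h\equiv p\pmod 2$ in \cite{DengQiu}. We need arbitrary $h$ to pass from one layer to the next, and we need (iii) for graphs of even order. The construction of $f$ from independent sets of maximum weight, and the exchange argument that exploits it, are adapted from Deng and Qiu \cite{DengQiu}. In place of their weighting algorithm, we verify a single inequality and apply the next lemma. It is a special case of Lov\'asz's factor theorem \cite{Lovasz} (see also \cite{HHKL}), and we include the standard proof by alternating paths.

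\begin{lemma}\label{lemma:factor}
Let $G=(V,E)$ be a graph and let $g:V\to\{0,1,2,\ldots\}$. Suppose that all disjoint sets $X,Y\subseteq V$ satisfy
\begin{equation}\label{eq:condition}
\sum_{x\in X}\bigl(g(x)-2-2\deg_{V\setminus Y}(x)\bigr)\le\sum_{y\in Y}g(y).
\end{equation}
Then there is a reduced weighting $\omega$ with $g(v)-2\le s_\omega(v)\le g(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
Among the reduced weightings with $s_\omega\le g$, which include the zero weighting, choose $\omega$ to minimize the \emph{deficit} $\sum_v\max\{0,\,g(v)-2-s_\omega(v)\}$. Suppose that some vertex $w$ has $s_\omega(w)<g(w)-2$.

Call a vertex $v$ \emph{low} if $s_\omega(v)\le g(v)-2$, and \emph{full} if $s_\omega(v)=g(v)$. A path starting at $w$, possibly of length zero, is \emph{alternating} if its vertices are alternately low and full, each step from low to full has weight at most $1$, and each step from full to low has weight at least $1$. To \emph{switch} the path is to raise the former weights by $1$ and lower the latter by $1$. Let $X$ be the set of low vertices and $Y$ the set of full vertices that are reached by alternating paths. Every edge of such a path joins $X$ to $Y$.

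Suppose that an edge $\{x,z\}$ with $x\in X$ and $z\notin Y$ has weight at most $1$. Then $z$ is not full, as otherwise it would extend an alternating path to $x$. Switch such a path and raise the weight of $\{x,z\}$ by $1$. The net effect is to add $1$ to $s_\omega(w)$ and $1$ to $s_\omega(z)$, or $2$ to $s_\omega(w)$ if $z=w$. This preserves $s_\omega\le g$ and reduces the deficit, which is impossible.

Likewise, suppose that an edge $\{y,z\}$ with $y\in Y$ and $z\notin X$ has weight at least $1$. Then $z$ is not low. Switching an alternating path to $y$ and lowering the weight of $\{y,z\}$ by $1$ adds $1$ to $s_\omega(w)$ and subtracts $1$ from $s_\omega(z)$. This again reduces the deficit.

So all edges from $X$ to $V\setminus Y$ have weight $2$, and all edges from $Y$ to $V\setminus X$ have weight $0$. Since the edges between $X$ and $Y$ cancel, we get
\[
2\sum_{x\in X}\deg_{V\setminus Y}(x)=\sum_{x\in X}s_\omega(x)-\sum_{y\in Y}s_\omega(y)<\sum_{x\in X}\bigl(g(x)-2\bigr)-\sum_{y\in Y}g(y),
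\]
where the inequality is strict because $w\in X$. This contradicts \eqref{eq:condition}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:layer}]
Throughout, $t$ ranges over the integers congruent to $p$ modulo $2$. We go through them in increasing order, starting below $\min h$. At step $t$, a vertex $v$ is \emph{available} if it is still uncolored and $h(v)<t$. Choose an independent set $I_t$ of available vertices that maximizes $\sum_{v\in I_t}(t-h(v))$, and give its vertices the color $t$. Once $t>\max h$, every step colors at least one vertex until none is left. We thus obtain a proper coloring $f$ satisfying (i) and (iii). By Lemma~\ref{lemma:factor}, it remains to verify \eqref{eq:condition} for $g:=f-h$.

Fix disjoint sets $X,Y\subseteq V$. For $x\in X$, let $d^+(x)$ and $d^-(x)$ count the neighbors of $x$ outside $Y$ whose color is larger, respectively smaller, than $f(x)$. Then $d^+(x)+d^-(x)=\deg_{V\setminus Y}(x)$. Let $X_t$ be the set of all $x\in X$ that have no neighbor in $I_t\setminus Y$ and satisfy
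\begin{equation}\label{eq:range}
h(x)+2d^+(x)<t<f(x).
\end{equation}
Each $x\in X_t$ sends the \emph{charge} $q_t(x):=\min\{2,\,t-h(x)-2d^+(x)\}$ to the color $t$. We show that the total charge lies between the two sides of \eqref{eq:condition}.

First fix $x\in X$. The sum of $\min\{2,\,t-h(x)-2d^+(x)\}$ over all $t$ satisfying \eqref{eq:range} equals $\max\{0,\,f(x)-2-h(x)-2d^+(x)\}$. At most $d^-(x)$ of these terms are lost because $x$ has a neighbor in $I_t\setminus Y$, and each term is at most $2$. Hence $x$ sends at least $g(x)-2-2\deg_{V\setminus Y}(x)$ in total.

Now fix $t$. Scan $X_t$ in order of increasing color, and put a vertex into a set $J$ whenever none of its neighbors is already there. Each vertex of $X_t\setminus J$ has a neighbor of smaller color in $J$, so $|X_t\setminus J|\le\sum_{x\in J}d^+(x)$. The charge received by $t$ is therefore
\[
\sum_{x\in X_t}q_t(x)\le\sum_{x\in J}\bigl(q_t(x)+2d^+(x)\bigr)\le\sum_{x\in J}\bigl(t-h(x)\bigr)\le\sum_{y\in I_t\cap Y}\bigl(t-h(y)\bigr)=\sum_{y\in I_t\cap Y}g(y).
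\]
The last inequality holds by the choice of $I_t$, because the disjoint union $(I_t\setminus Y)\cup J$ is an independent set of vertices that were available at step $t$. Summing over $t$ shows that the total charge is at most $\sum_{y\in Y}g(y)$, and \eqref{eq:condition} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

We begin with graphs of odd order, where the offset can be arbitrary.

\begin{lemma}\label{lemma:odd}
Let $G=(V,E)$ be a connected graph with $|V|$ odd, let $h:V\to\ZZ$, and let $r\in V$. Then there is a reduced weighting $\omega$ such that
\begin{enumerate}[(i)]
\item $c:=h+s_\omega$ is a proper coloring,
\item $c(v)\equiv c(r)+\dist(r,v)\pmod 2$ for all $v\in V$, and
\item $c(v)>h(v)$ for all $v\neq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|V|$ is odd, we can choose $p\in\{0,1\}$ with
\begin{equation}\label{eq:parity}
\sum_{v\in V}\bigl(p+\dist(r,v)\bigr)\equiv\sum_{v\in V}h(v)\pmod 2.
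\end{equation}
Let $L_i$ be the set of vertices at distance $i$ from $r$, and let $L_m$ be the last non-empty layer. For each $v\in L_i$ with $i\ge1$, select an edge $e_v$ from $v$ to $L_{i-1}$. Give weight $0$ to all edges between different layers that were not selected.

We treat the layers in the order $i=m,\ldots,1$. When we reach $L_i$, all edges between $L_i$ and $L_{i+1}$ have been weighted. For $v\in L_i$, let $h_i(v)$ be $h(v)$ plus the weights of the edges from $v$ to $L_{i+1}$. Applying Lemma~\ref{lemma:layer} to $G[L_i]$, the offset $h_i$, and the parity $p+i$, we get a reduced weighting $\omega_i$ and a proper coloring $f_i$. Use $\omega_i$ inside $L_i$, and put
\[
\omega(e_v):=f_i(v)-h_i(v)-s_{\omega_i}(v)\in\{0,1,2\}\qquad\text{for all } v\in L_i.
\]
All edges at $v\in L_i$ now have their final weights, and $c(v)=f_i(v)>h_i(v)\ge h(v)$. This gives (iii).

At the end, $c(v)\equiv p+\dist(r,v)\pmod 2$ for all $v\ne r$. As $\sum_v s_\omega(v)$ is even, we have $\sum_v c(v)\equiv\sum_v h(v)\pmod 2$, so \eqref{eq:parity} forces $c(r)\equiv p\pmod 2$. This gives (ii). Finally, an edge either lies inside a layer $L_i$, where $c=f_i$ is proper, or joins consecutive layers, whose colors differ in parity. This gives (i).
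\end{proof}

For graphs of even order, the next observation supplies the vertex to be set aside.

\begin{lemma}\label{lemma:vertex}
Every connected graph $G$ with at least two vertices has a vertex $v_0$ such that $G-v_0$ is connected and either $\deg(v_0)\le\deg(v)$ for all neighbors $v$ of $v_0$, or $\deg(v_0)\ge\deg(v)$ for all neighbors $v$ of $v_0$.
\end{lemma}

\begin{proof}
Take a block that contains at most one cut vertex of $G$, and sort its vertices by their degree in $G$. The first and the last vertex are distinct, so one of them is not a cut vertex. All neighbors of this vertex lie in the block, and we can take it as $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is connected, of order $n\neq2$. Degrees will always refer to $G$. For a reduced weighting $\omega$, both $1+\omega$ and $3-\omega$ take values in $\{1,2,3\}$, and
\[
s_{1+\omega}(v)=\deg(v)+s_\omega(v),\qquad -s_{3-\omega}(v)=-3\deg(v)+s_\omega(v).
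\]
So it suffices to make $c:=h+s_\omega$ a proper coloring for one of the offsets $h=\deg$ and $h=-3\deg$. If $n$ is odd, Lemma~\ref{lemma:odd} does this.

Let $n\ge4$ be even, and take $v_0$ from Lemma~\ref{lemma:vertex}. One of the two offsets satisfies $h(v_0)\le h(v)$ for all neighbors $v$ of $v_0$, and we use that one. Choose $r\ne v_0$ non-adjacent to $v_0$ if possible, and of minimum degree otherwise. Apply Lemma~\ref{lemma:odd} to $G-v_0$, the restriction of $h$, and the root $r$, and put $\omega(e):=0$ for all edges $e$ at $v_0$. Then $c$ is proper on $G-v_0$, and every neighbor $v\neq r$ of $v_0$ satisfies
\[
c(v)>h(v)\ge h(v_0)=c(v_0).
\]

It remains to rule out that $r$ is adjacent to $v_0$ and $c(r)=c(v_0)$. In that event $s_\omega(r)=0$ and $h(r)=h(v_0)$. By the choice of $r$, the minimum degree is then $\deg(r)=\deg(v_0)=n-1$, so $G$ is complete and $h$ is constant. By Lemma~\ref{lemma:odd}~(i) and (ii), the other $n-2\ge2$ vertices have distinct colors of the same parity. Hence two of them, $x$ and $y$, satisfy $s_\omega(x)-s_\omega(y)\ge2(n-3)$. But all edges at $v_0$ and $r$ have weight $0$, and $\{x,y\}$ contributes to both sums, so this difference is at most $2(n-4)$. This contradiction shows that $c$ is proper on $G$.
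\end{proof}

\section{Concluding remarks}\label{section:remarks}

Apart from the choice of the sets $I_t$, every step of the construction can be carried out in polynomial time. Finding an independent set of maximum weight is NP-hard in general, so the proof as written does not give an efficient algorithm.

The argument also covers the weights $\{\lambda,\lambda+1,\lambda+2\}$ for every real $\lambda\ge0$, and hence, by scaling, every non-constant three-term arithmetic progression of non-negative reals. One uses the weightings $\lambda+\omega$ and $\lambda+2-\omega$ with the offsets $\lfloor\lambda\deg(v)\rfloor$ and $-\lfloor(\lambda+2)\deg(v)\rfloor$, so that $c$ is, up to sign, the integer part of the weighted degree. The first offset need not be strictly monotone in the degree. This does not affect the last paragraph of the proof, since a vertex of degree $n-1$ with no neighbor of smaller degree already forces $G$ to be complete. On the other hand, our use of parity depends on equally spaced weights, and we do not recover the list version from \cite{WuYang}.

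\end{document}
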